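\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Transition for monotone long-range operators]{Sharp arithmetic transition for quasiperiodic long-range operators with monotone potentials}
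\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp arithmetic transition between Anderson localization and singular continuous spectrum for one-dimensional quasiperiodic operators with a Lipschitz monotone potential and exponentially decaying hopping, at every coupling. The transition is located by comparing the band lengths of the periodic approximants with $1/q_{k+1}$. Under a mild regularity condition, a series test also decides the spectral type on the transition line. For hopping of size $e^{-\rho|x-y|^a}$, $a<1$, we obtain an explicit sharp threshold that does not depend on the coupling. For $\alpha$-H\"older monotone potentials with $\alpha>1$, we show that Cao's condition $\rho>\alpha\beta$ is sharp and that a restriction on the coupling is necessary.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the spectral type of the operators
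\begin{equation}\label{md}
(H(\theta)u)(x)=v(\theta+x\omega)u(x)+\varepsilon\sum_{y\in\Z}\phi_{x-y}u(y),\qquad u\in\ell^2(\Z),
\end{equation}
where $\omega$ is irrational, $\varepsilon\geq0$, $\phi_0=0$, $\phi_{-j}=\overline{\phi_j}$ and
\begin{equation}\label{lr}
|\phi_j|\leq e^{-\rho|j|}
\end{equation}
with $\rho>0$. The function $v:\R\to[-\infty,\infty)$ has period $1$ and is \emph{$\alpha$-H\"older monotone}:
\begin{equation}\label{HC}
v(\theta_2)-v(\theta_1)\geq(\theta_2-\theta_1)^\alpha,\qquad0\leq\theta_1<\theta_2<1 .
\end{equation}
Here $\alpha\geq1$, and $v$ is called \emph{Lipschitz monotone} if $\alpha=1$. It may be unbounded and may have jumps. Phases at which the potential takes the value $-\infty$ are excluded. We write $p_k/q_k$ for the convergents of $\omega$ and put $\beta=\limsup_k q_k^{-1}\ln q_{k+1}$.

For nearest-neighbour hopping and $\alpha=1$, the spectral type is decided by comparing $\beta$ with the Lyapunov exponent \cite{JK24,JK24b}. Hopping of infinite range has in general no transfer matrix. Cao \cite{Cao26} nevertheless proved uniform Anderson localization for \eqref{md}, provided that $\rho>\alpha\beta$ and that $\varepsilon$ is below an explicit bound which tends to zero with $\rho-\alpha\beta$. That paper leaves open whether either condition is optimal, and asks whether these operators have a sharp arithmetic transition.

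We show that for $\alpha=1$ they do, at every coupling. Let $H^{(k)}(\theta)$ be \eqref{md} with $p_k/q_k$ in place of $\omega$. Its spectrum consists of $q_k$ bands, the ranges of its ordered Floquet eigenvalues. Let $w_k(E)$ be the length of the band closest to $E$, all phases being allowed. Precisely, if $\mathcal B_k$ is the collection of the bands of all the operators $H^{(k)}(\theta)$, then
\[
w_k(E):=\sup\Big\{|B|:\ B\in\mathcal B_k,\ \dist(E,B)<\inf_{B'\in\mathcal B_k}\dist(E,B')+q_{k+1}^{-1}\Big\}.
\]
This function is lower semicontinuous and does not depend on the phase. Define
\[
\Gamma(E):=\limsup_{k\to\infty}\frac{\ln\big(q_{k+1}w_k(E)\big)}{q_k},\qquad
S(E):=\sum_k\big(q_{k+1}w_k(E)\big)^2 .
\]

\begin{thm}\label{main}
Assume \eqref{lr}, \eqref{HC} with $\alpha=1$, and $\beta<\infty$. Let $\varepsilon\geq0$ be arbitrary. For almost every $\theta$, the operator $H(\theta)$ has no absolutely continuous spectrum and the following hold.
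\begin{itemize}
\item[(1)] The spectrum is pure point on $\{S<\infty\}$, in particular on $\{\Gamma<0\}$.
\item[(2)] The spectrum is purely singular continuous on $\{\Gamma>0\}$. An eigenfunction with eigenvalue $E$ decays exponentially if and only if $\Gamma(E)<0$.
\item[(3)] If $\arctan v$ is Lipschitz on $(0,1)$, the spectrum is purely singular continuous on all of $\{S=\infty\}$.
\end{itemize}
\end{thm}

Part (3) applies, for instance, to the sawtooth and tangent potentials. In that case no energy is left undecided.

For slower decay the threshold becomes explicit and independent of the coupling. Let $\Omega$ be concave and increasing on $[0,\infty)$, with $\Omega(0)=0$ and $\Omega(t)/\ln t\to\infty$. Replace \eqref{lr} and $\beta$ by
\begin{equation}\label{om}
|\phi_j|\leq e^{-\rho\Omega(|j|)},\qquad \beta_\Omega:=\limsup_{k\to\infty}\frac{\ln q_{k+1}}{\Omega(q_k)} .
\end{equation}
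``Almost every hopping'' refers to independent $\phi_j$, $j\geq1$, uniformly distributed in the discs \eqref{om}.

\begin{thm}\label{sub}
Assume \eqref{om} and \eqref{HC} with $\alpha=1$. Let $\varepsilon>0$ be arbitrary.
\begin{itemize}
\item[(1)] If $\Omega(t)=o(t)$ and $\rho>\beta_\Omega$, then $H(\theta)$ has pure point spectrum for every $\theta$. For each $0<\lambda<\rho-\beta_\Omega$ there is $C$, independent of the phase and the eigenvalue, such that every eigenfunction satisfies
\begin{equation}\label{unif}
|\psi(x)|\leq Ce^{-\lambda\Omega(|x-x_\psi|)}|\psi(x_\psi)|,
\end{equation}
where $x_\psi$ is a maximum point of $|\psi|$.
\item[(2)] If $\Omega(t)=t^a$ with $0<a\leq1$, and $\rho<\beta_\Omega$, then $H(\theta)$ has purely singular continuous spectrum for almost every hopping and almost every $\theta$.
\end{itemize}
\end{thm}

Part (1) covers every hopping with a $C^\infty$ symbol at every Diophantine frequency; for power laws see Remark \ref{power}. Part (2) with $a=1$ shows that the arithmetic condition of \cite{Cao26} is sharp when $\alpha=1$. Our last result treats $\alpha>1$.

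\begin{thm}\label{opt}
Let $\alpha>1$ and $\rho>0$.
\begin{itemize}
\item[(1)] There are $\phi$ and a bounded $v$ satisfying \eqref{lr} and \eqref{HC} such that, whenever $\rho<\alpha\beta$ and $\varepsilon>0$, the operator $H(\theta)$ has no eigenvalues for almost every $\theta$.
\item[(2)] There are a Diophantine $\omega$, and $\phi$ and a bounded $v$ satisfying \eqref{lr} and \eqref{HC}, such that for all large $\varepsilon$ the operator $H(\theta)$ has nonempty continuous spectrum for almost every $\theta$.
\end{itemize}
\end{thm}

\begin{rem}
If $w_k(E)=e^{-(L+o(1))q_k}$, then $\Gamma(E)=\beta-L$ and the transition takes its familiar form. In general the two factors in $q_{k+1}w_k$ must be kept together. For example, hopping supported on $\{\pm2\}$ gives two Schr\"odinger operators with frequency $2\omega$. Their transition is governed by $\beta(2\omega)$, which depends on the parity of the resonant denominators and is not determined by $\beta(\omega)$.
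\end{rem}

\begin{rem}
Three questions remain. We do not treat $\beta=\infty$ in Theorem \ref{main}. Without the hypothesis of its part (3), the set $\{\Gamma=0,\ S=\infty\}$ is undecided. For $\alpha>1$ we do not locate the transition of an individual operator.
\end{rem}

We turn to earlier work. The Maryland model is solved by a cohomological equation, for long-range hopping as well \cite{FP84,Sim85}; its arithmetic transition was found in \cite{JL17}. For general Lipschitz monotone potentials and nearest-neighbour hopping, localization at all couplings is due to \cite{JK19,Kac19} and the sharp transition to \cite{JK24,JK24b}. Potentials with flat pieces are treated in \cite{JLS26}. With long-range hopping, the results for general monotone potentials \cite{CSZ25,Cao26,CSW26} assume that $\varepsilon$ is small. In the other direction, Gordon's argument \cite{Gor76} extends to finite range but can fail for infinite range \cite{YZZ14}. Measuring localization by the sensitivity of eigenvalues to boundary conditions is an idea of Edwards and Thouless \cite{ET72}.

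The proofs rest on four arguments.
\begin{itemize}
\item[(1)] \textbf{Absence of current.} Monotonicity separates the Floquet eigenvalues of period $q$ by $1/(2q)$. From an approximate eigenfunction carrying a current we construct a Floquet eigenvalue that is nearly linear in the quasimomentum. This contradicts its periodicity.
\item[(2)] \textbf{Green's functions by the maximum principle.} Absence of current improves the Combes--Thomas estimate \cite{CT73} by an arbitrarily large factor. A Blaschke product carries the improved estimate to the real axis. This replaces the smallness of $\varepsilon$.
\item[(3)] \textbf{Peaks.} We control a solution through the sites at which it is maximal up to a weight. The two-step estimate at resonant sites plays the same part as the compensation arguments of \cite{JK24,Cao26}.
\item[(4)] \textbf{An effective Stark equation.} At a resonant scale, a solution restricted to a coset of $q_k\Z$ approximately solves an equation with hopping of size $w_k$ in a field of size at least $\|q_k\omega\|$. Both sides of the transition follow from it.
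\end{itemize}

\noindent\textbf{Organization of the paper.} After the preliminaries of \S\ref{pre}, we study Floquet eigenvalues in \S\ref{fin}, currents in \S\ref{cur} and Green's functions in \S\ref{green}. Theorem \ref{sub}(1) is proved in \S\ref{loc}, Theorems \ref{main} and \ref{sub}(2) in \S\ref{tran}, and Theorem \ref{opt} in \S\ref{hol}.

\section{Preliminaries}\label{pre}
\subsection{Conventions and continued fractions}
Until \S\ref{hol} we assume $\alpha=1$ and \eqref{om}, in one of the cases
\[
\text{(E)}\quad\Omega(t)=t,\qquad\qquad\text{(S)}\quad\Omega(t)=o(t).
\]
Write $H=V+T$, where $V(x)=v(\theta+x\omega)$ and $T(x,y)=t_{x-y}=\varepsilon\phi_{x-y}$. Put $\Omega(x)=\Omega(|x|)$ and $\jb x=(1+x^2)^{1/2}$, and let $\mathbf 1_x$ be the standard basis vectors. By concavity, $\Omega$ is subadditive and $\Omega(st)\geq s\Omega(t)$ for $0\leq s\leq1$. Any power of $n$ can be absorbed into $e^{-\mu\Omega(n)}$ by an arbitrarily small change of $\mu$.

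Throughout, $k$ is large, $p/q=p_k/q_k$ and $\delta=\|q\omega\|$, where $\|t\|=\dist(t,\Z)$. We use the standard facts
\[
\frac1{2q_{k+1}}<\delta<\frac1{q_{k+1}},\qquad\|j\omega\|\geq\delta\quad(0<|j|<q_{k+1}),
\]
and that $q$ consecutive points of an orbit cut $\T$ into arcs with lengths between $1/(2q)$ and $2/q$.

\subsection{Eigenfunction expansion}
A \emph{solution} is a nonzero $\psi$ with $H(\theta)\psi=E\psi$ and $|\psi(x)|\leq C\jb x$. Let $\mathfrak m_x$ be the spectral measure of $H(\theta)$ and $\mathbf 1_x$, and let $\mathfrak m=\sum_x\jb x^{-2}\mathfrak m_x$. We use Schnol's theorem in the following standard form \cite{Ber68,Han19}: for $\mathfrak m$-almost every $E$ there is a solution with
\begin{equation}\label{schnol}
|\psi(x)|^2\leq\frac{d\mathfrak m_x}{d\mathfrak m}(E),\qquad x\in\Z .
\end{equation}
(One takes a normalized column of the density of the matrix spectral measure.) The average of $\mathfrak m_x$ over $\theta$ is the density of states $dN$, for every $x$.

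\subsection{Periodic operators}
A rapidly decaying kernel with $K(x+q,y+q)=K(x,y)$ acts on the functions with $u(x+q)=e^{i\kappa}u(x)$ through the $q\times q$ matrix
\[
\widehat K_\kappa(x,y)=\sum_{m\in\Z}K(x,y+mq)e^{im\kappa}.
\]
For $\cH=U+T$ with a $q$-periodic potential $U$, let $E_0(\kappa)\leq\dots\leq E_{q-1}(\kappa)$ be the eigenvalues of $\widehat\cH_\kappa$. They are continuous and $2\pi$-periodic, and do not change when $U$ is translated.

A \emph{window} is a set $I$ of $q$ consecutive integers. The operator $\cH_I$ is obtained by extending $V|_I$ periodically. We call the operators $\cH_I$ and $H^{(k)}(\theta)$ \emph{models}. The potential of a model has the form
\[
U(x)=v(xp/q+\chi_x),\qquad\chi_{x+q}=\chi_x\in\R .
\]
Here $\chi\equiv\theta$ for $H^{(k)}(\theta)$, and $\chi_x=\theta+x(\omega-p/q)$ on $I$ for $\cH_I$.

\section{Finite volume eigenvalues}\label{fin}
\subsection{Separation}
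We use the interlacing argument of \cite[Proposition 3.1]{Cao26}. For rational approximants of Schr\"odinger operators, a spacing bound like (1) below appears in \cite{JS26}.

\begin{lem}\label{sep}
\textup{(1)} Every model satisfies $E_{j+1}(\kappa)-E_j(\kappa)\geq1/(2q)$.

\textup{(2)} If the sequences $\chi,\chi'$ of two models take values in intervals $A,A'$, then
\[
\dist(\Spec\widehat\cH_\kappa,\Spec\widehat\cH'_\kappa)\geq\dist(A,A'+q^{-1}\Z).
\]
For $\cH_I$ and $\cH_{I+n}$ with $q\leq|n|\leq q_{k+1}/4$, this distance is at least $|n|\delta/q^2$.
\end{lem}
\begin{proof}
Put $E_j=-\infty$ for $j<0$ and $E_j=+\infty$ for $j\geq q$. Define $n(\chi)=\sum_{0\leq x<q}\lfloor xp/q+\chi_x\rfloor$ and $\Lambda_i(\chi)=E_{i+n(\chi)}(\kappa)$. Suppose $\chi'\geq\chi+d$ with $d>0$. Then $U'\geq U+d$ except on at most $n(\chi')-n(\chi)$ sites of a period. Deleting these sites and using Cauchy interlacing gives
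\begin{equation}\label{mon}
\Lambda_i(\chi')\geq\Lambda_i(\chi)+d .
\end{equation}
Let $rp\equiv1\bmod q$. The translate $U(\cdot+r)$ corresponds to $\chi^+_x=\chi_{x+r}+1/q$. The fractional parts of the phases are permuted and the sum of the phases grows by $1$. Hence $n(\chi^+)=n(\chi)+1$ and $\Lambda_i(\chi^+)=\Lambda_{i+1}(\chi)$.

For $H^{(k)}$ we have $\chi^+-\chi=1/q$. For $\cH_I$ the number $\chi^+_x-\chi_x$ is positive, because $\chi$ oscillates by less than $1/q$. It is congruent modulo $1$ to some $j\omega$ with $0<|j|<q$, so it is at least $1/(2q)$. Now (1) follows from \eqref{mon}.

In (2), let the right side be $d>0$. After a translation of $U'$ we have $\chi+d\leq\chi'\leq\chi^+-d$. Hence $\Lambda_i(\chi)+d\leq\Lambda_i(\chi')\leq\Lambda_{i+1}(\chi)-d$ for all $i$. For the two windows, $d=(|n|-q+1)\delta/q\geq|n|\delta/q^2$.
\end{proof}

\subsection{Values near the ends of a window}
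Let $I=[0,q)\cap\Z$ and $n(x)=\dist(x,\Z\setminus I)$. For a fixed $E$ put $\mathcal R_\kappa=q\big((\widehat{\cH_I})_\kappa-E\big)$.

\begin{lem}\label{trace}
For $\theta$ in a set of measure at least $3/4$, all $|\kappa|\leq4\pi$ and all $g\in\ell^2(I)$,
\[
\sum_{x\in I}n(x)^{-4}|g(x)|^2\leq Cq^{-1}\|(\mathcal R_\kappa+i)g\|^2 .
\]
\end{lem}
\begin{proof}
Let $R$ and $R'$ be the matrices at $\kappa=0$ for the windows $I$ and $I+n$, where $1\leq n\leq q$. Put $z=E+i/q$ and $F(t)=\arctan q(t-E)$, so that $F'(t)=q^{-1}|t-z|^{-2}$. Since $R'(\theta)$ is unitarily equivalent to $R(\theta+n\omega)$, the function $Y=\tr F(R')-\tr F(R)$ has mean zero in $\theta$.

Passing from $R$ to $R'$ moves the phases of the first $n$ sites by $q\omega-p$. We take this to be $+\delta$; the other sign is symmetric. Let $P$ project on these sites, and let $r(\theta)$ count those whose phase crosses an integer. The mean of $r$ is $n\delta$, and $Y\geq-\pi r$ by interlacing. If $r=0$, then $R'\geq R+\delta P$. The resolvent identity and $\delta q<1$ then give
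\[
Y\geq\frac1q\int_0^\delta\|(R+sP-z)^{-1}P\|_{HS}^2\,ds\geq\frac\delta{4q}\|(R-z)^{-1}P\|_{HS}^2 .
\]
So the integral of $\|(R-z)^{-1}P\|^2_{HS}$ over $\{r=0\}$ is at most $4\pi nq$. Over $\{r\geq1\}$ it is at most $n\delta\cdot nq^2$. The last $n$ sites are treated in the same way using $I-n$. Thus $\int\|(R-z)^{-1}\mathbf 1_x\|^2d\theta\leq Cq\,n(x)^2$, and
$\sum_xn(x)^{-4}\|(R-z)^{-1}\mathbf 1_x\|^2\leq Cq$ on a set of measure $3/4$.

Since $g(x)=\jb{(R-z)^{-1}\mathbf 1_x,(R-\bar z)g}$, the lemma follows for $\kappa=0$. For other $\kappa$, conjugating $\mathcal R_\kappa$ by $e^{i\kappa x/q}$ gives $\mathcal R_0+O(1)$.
\end{proof}

\section{Absence of current}\label{cur}
A sequence $\xi_x\in\T$ is an \emph{$\eta$-pseudo-orbit} if $\|\xi_{x+1}-\xi_x-\omega\|\leq\eta$ and $v(\xi_x)$ is finite for all $x$. Put $H_\xi=v(\xi)+T$. Every model has this form with $\eta=\delta$. A \emph{Weyl sequence} is a bounded sequence $u_n\in\ell^2(\Z)$ with $\|(H_{\xi^n}-E_n)u_n\|\to0$, where $E_n\in\R$, $\xi^n$ is an $\eta_n$-pseudo-orbit, and $\eta_n\to0$.

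Define the velocity operator and the current by
\[
J(x,y)=i(y-x)t_{x-y},\qquad j_u(s)=\sum_{x<s\leq y}2\Re\big(it_{x-y}\overline{u(x)}u(y)\big).
\]
For real $E$, a direct computation gives
\begin{equation}\label{div}
\sum_sj_u(s)=\jb{u,Ju},\qquad j_u(s+1)-j_u(s)=2\Re\big(i\,\overline{u(s)}\,((H_\xi-E)u)(s)\big).
\end{equation}

\begin{prop}\label{nocur}
Every Weyl sequence satisfies $\sum_s|j_{u_n}(s)|\to0$.
\end{prop}
\begin{proof}
We use only that $|t_j|\leq C\jb j^{-20}$. It is enough to prove that $\jb{u_n,Ju_n}\to0$ for all Weyl sequences. Indeed, let $f_n^2$ be the average of $\ell_n$ consecutive translates of the indicator of $\{j_{u_n}\geq0\}$, where $\ell_n\to\infty$ slowly. Then $|f_n(x)-f_n(y)|\leq(|x-y|/\ell_n)^{1/2}$, so $f_nu_n$ is a Weyl sequence. By \eqref{div}, $\jb{f_nu_n,Jf_nu_n}=\sum_s\max(j_{u_n}(s),0)+o(1)$. The negative part is treated alike.

Suppose then that $\|u_n\|=1$, $E_n\to E\in[-\infty,\infty]$ and $\jb{u_n,Ju_n}\to\sigma\neq0$. Reflecting $\Z$ if necessary, we may assume $\sigma>0$. If $E$ is finite, we take $E_n=E$ and, by a diagonal argument, choose the sequence so that $\sigma$ is maximal for this $E$. Then
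\begin{equation}\label{max}
\liminf_n\jb{w_n,(\sigma-J)w_n}\geq0\quad\text{for every Weyl sequence $w_n$ with energy $E$.}
\end{equation}

\medskip\noindent\textbf{Step 1: a stationary solution.}
Along a subsequence, the measures on $\T$ that place the mass $\overline{u_n(s+x)}u_n(s+y)$ at $\xi^n_s$, $s\in\Z$, converge weakly to measures $m^{x,y}$. These form a positive semidefinite matrix, have total variation at most $1$, and satisfy $m^{x+1,y+1}(A)=m^{x,y}(A+\omega)$. By \eqref{div}, the measure $\sum_{x<0\leq y}2\Re(it_{x-y}m^{x,y})$ has mass $\sigma$ and is invariant under the rotation by $\omega$. So it equals $\sigma\,d\theta$.

If $E=\pm\infty$, then $m^{0,0}$ is concentrated at $0$, because $(v(\xi^n)-E_n)u_n$ is bounded and $v$ is locally bounded on $(0,1)$. All the $m^{x,y}$ are then atomic, a contradiction. Hence $E$ is finite.

Let $K_\theta(x,y)$ be the density of the absolutely continuous part of $m^{x,y}$. For a small open arc $A\ni\theta$ not containing $0$, the approximate equation gives
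\[
\Big|(v(\theta)-E)m^{x,0}+\sum_yt_{-y}m^{x,y}\Big|(A)\leq\operatorname{osc}_Av\cdot(m^{x,x}+m^{0,0})(A).
\]
Divide by $|A|$ and shrink $A$. As $v$ is continuous almost everywhere, we obtain
\[
(v(\theta)-E)K_\theta(x,0)+\sum_yt_{-y}K_\theta(x,y)=0\quad\text{for almost every }\theta .
\]
Moreover $K_\theta\geq0$, $K_\theta(x+1,y+1)=K_{\theta+\omega}(x,y)$, and $\bar m:=\int K_\theta(0,0)\,d\theta\leq1$. Write $K_\theta(x,y)=\jb{\Phi(x),\Phi(y)}$ with vectors $\Phi(x)$ in a separable infinite-dimensional Hilbert space. For almost every $\theta$ we have $\|\Phi(x)\|=O(\jb x)$ and $H(\theta)\Phi=E\Phi$, and the current of $\Phi$ equals $\sigma$ at every site.

\medskip\noindent\textbf{Step 2: a solution that almost closes up.}
As $k\to\infty$, we have $q^{-1}\sum_{x\in I}K_\theta(x,x)\to\bar m$ and $K_{\theta+q\omega}(x,y)\to K_\theta(x,y)$ in $L^1(d\theta)$, where $I=[0,q)\cap\Z$. Hence we can choose $\theta=\theta_k$ in the set of Lemma \ref{trace} so that
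\[
\sum_{x\in I}\|\Phi(x)\|^2=(\bar m+o(1))q,\qquad\sum_x\jb x^{-2}\big(\|\Phi(x)\|^2+\|\Phi(x+q)\|^2\big)\leq C,
\]
and $K_\theta(x+q,y+q)-K_\theta(x,y)\to0$ for all $x,y$. By polar decomposition, two finite families with close Gram matrices are close after a unitary map. So there is a unitary $\mathcal U$, equal to the identity off a finite-dimensional space, with
\[
\sum_x\jb x^{-4}\|\Phi(x+q)-\mathcal U\Phi(x)\|^2\to0 .
\]
Let $\psi_a$ be the coordinates of $\Phi$ in an orthonormal eigenbasis of $\mathcal U$, with eigenvalues $e^{i\kappa_a}$, $0\leq\kappa_a<2\pi$. Each $\psi_a$ solves the equation. Let $u_a$ be its restriction to $I$, and put
\[
b_a=\sum_x\frac{|\psi_a(x)|^2+|\psi_a(x+q)|^2}{\jb x^2},\qquad r_a=\sum_x\frac{|\psi_a(x+q)-e^{i\kappa_a}\psi_a(x)|^2}{\jb x^4}.
\]
Then $\sum b_a\leq C$ and $\sum r_a\to0$. Restricting to $I$ affects only hops across its ends. Therefore $\|(H-E)u_a\|^2\leq Cb_a$ and $\sum_a\jb{u_a,Ju_a}=\sigma q+O(1)$. In particular $\bar m>0$.

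By \eqref{max}, for each $\gamma>0$ there is $C_\gamma$ such that
\[
Q(u)=\jb{u,(\sigma+\gamma-J)u}+C_\gamma\|(H(\theta)-E)u\|^2\geq0
\]
for all $\theta$ and all finitely supported $u$. Letting $\gamma\to0$ slowly and using $\bar m\leq1$, we get $\sum_aQ(u_a)=o(q)$. We now compare the three nonnegative sums with $\sum\|u_a\|^2\geq\bar mq/2$. This gives an index $a$ for which, after normalizing and dropping the index,
\begin{equation}\label{choice}
\|u\|=1,\qquad\jb{u,(\sigma-J)u}\leq o(1),\qquad b=O(1/q),\qquad r=o(1/q).
\end{equation}
These vectors $u$ form a Weyl sequence. Applying \eqref{max} to $u+\zeta w$ with small $\zeta\in\mathbb C$ yields
\begin{equation}\label{pol}
\jb{w,(\sigma-J)u}\to0\quad\text{for all bounded $w=w_k$ with $(H(\theta_k)-E)w\to0$.}
\end{equation}

\medskip\noindent\textbf{Step 3: a nearly linear Floquet eigenvalue.}
For $0\leq s\leq2\pi$ put $\kappa=\kappa_a+s$ and $\psi_s=e^{isx/q}\psi$. Let $u_s$ agree with $\psi_s$ on $I$ and satisfy $u_s(x+q)=e^{i\kappa}u_s(x)$. On $I$ we have
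\[
\mathcal R_\kappa u_s=q(H-E)\psi_s+qT(u_s-\psi_s).
\]
By Taylor's formula and \eqref{choice}, the first term is $se^{isx/q}Ju+o(1)$ in $\ell^2(I)$. The difference $u_s-\psi_s$ vanishes on $I$. On the two adjacent windows its moduli are the mismatches that occur in $r$. So the second term is $o(q^{1/2})\,n(x)^{-10}$.

Let $\|(\mathcal R_\kappa+i)g\|\leq1$. By Lemma \ref{trace}, the pairing of $g$ with the second term is $o(1)$. The same lemma shows that $w=e^{-isx/q}g$, extended by zero, satisfies $\|(H-E)w\|=O(q^{-1/2})$. By \eqref{pol},
\[
\jb{g,(\mathcal R_\kappa-\sigma s)u_s}=s\jb{w,(J-\sigma)u}+o(1)=o(1),
\]
uniformly in $g$ and $s$. Thus $\|(\mathcal R_\kappa-i)^{-1}(\mathcal R_\kappa-\sigma s)u_s\|\to0$, and so $\dist(\sigma s,\Spec\mathcal R_{\kappa_a+s})\to0$ uniformly in $s$.

The eigenvalues of $\mathcal R_\kappa$ are continuous in $\kappa$ and $1/2$-separated, by Lemma \ref{sep}. Hence one and the same eigenvalue equals $\sigma s+o(1)$ for all $s\in[0,2\pi]$. It is $2\pi$-periodic, so $\sigma=0$. This is a contradiction.
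\end{proof}

\section{Green's function estimates}\label{green}
\begin{lem}\label{CT}
Let $0<\mu'<\rho$ and $0<\gamma<1$. There is $\eta_0\in(0,1)$ such that, if $0<\eta\leq\eta_0$, $\xi$ is an $\eta_0$-pseudo-orbit and $|\Im z|=h:=\gamma\eta$, then
\[
|(H_\xi-z)^{-1}(x,y)|\leq2h^{-1}e^{-d(x-y)},\qquad d(x):=\min\{\eta|x|,\mu'\Omega(x)\}.
\]
\end{lem}
\begin{proof}
The function $d$ is subadditive. For the bounded weight $w=\min\{d(\cdot-y),d(x-y)\}$ we have $e^wTe^{-w}=T+[w,T]+O(\eta^2)$ and
\[
\jb{u,[w,T]u}=i\sum_s(w(s)-w(s-1))j_u(s).
\]
Suppose that $\|u\|=1$ and $\|(e^wH_\xi e^{-w}-z)u\|<h/2$. Then $\|(H_\xi-\Re z)u\|\leq C\eta$. Taking imaginary parts gives $\gamma/2\leq\sum_s|j_u(s)|+C\eta$. By Proposition \ref{nocur} this is impossible if $\eta_0$ is small. Hence $\|e^w(H_\xi-z)^{-1}e^{-w}\|\leq2/h$.
\end{proof}

\begin{prop}\label{Gr}
Fix $0<\iota\leq1/200$. In case \textup{(S)} let $\mu\in(0,\rho)$ be arbitrary; in case \textup{(E)} let $\mu>0$ be small enough. For large $k$, every model $\cH=U+T$ has the following properties, with $G=(\cH-z)^{-1}$.
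\begin{itemize}
\item[(1)] Every band has length at most $e^{-\mu\Omega(q)}$.
\item[(2)] If $|\Im z|\leq1/q$, $\dist(z,\Spec\widehat\cH_0)\geq1/(10q)$ and $|x-y|\geq\iota q$, then
\[
|G(x,y)|\,(1+|U(y)-z|)\leq e^{-\mu\Omega(x-y)} .
\]
\end{itemize}
\end{prop}
\begin{proof}
We use Lemma \ref{CT} with a small $\gamma$. In case (S) take $\mu<\mu'<\rho$ and $\eta=\mu'\Omega(\iota q)/(\iota q)$, which tends to $0$. In case (E) take $\mu'=\rho/2$, $\eta=\min(\eta_0,\mu')$ and $\mu\leq\eta/2$. In both cases $hq/\ln q\to\infty$, and there is $\varsigma\in(0,1/2]$, independent of $\gamma$, such that
\begin{equation}\label{dd}
\mu\Omega(x)\leq(1-\varsigma)d(x),\qquad hq\leq\gamma d(x)/\iota\qquad(|x|\geq\iota q).
\end{equation}
The constants in the exponents below are absolute, and we choose $\gamma$ small compared with $\varsigma\iota$.

The product $B_\kappa(z)=\prod_j\tanh\frac{\pi(z-E_j(\kappa))}{4h}$ is bounded by $1$ in the strip $|\Im z|\leq h$ and has modulus $1$ on its boundary. By Lemma \ref{sep}(1), the factors other than the one with $E_j(\kappa)$ nearest to $z$ have product at least $\exp(-2\sum_{m\geq1}\ln\coth\frac{\pi m}{16hq})$ in modulus. Therefore
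\begin{equation}\label{Bl}
|B_\kappa(z)|\geq e^{-Chq}\min\{1,\dist(z,\Spec\widehat\cH_\kappa)\}.
\end{equation}

For (1), consider
\[
f(z)=\tr(\widehat\cH_\kappa-z)^{-1}-\tr(\widehat\cH_0-z)^{-1}.
\]
On the boundary of the strip it equals $\sum_{0\leq x<q}\sum_{m\neq0}G(x,x+mq)(e^{im\kappa}-1)$, so $|f|\leq e^{-(1-\varsigma/2)d(q)}$ there. The bounded holomorphic function $fB_\kappa B_0$ obeys the same bound inside. Let $z\to E_j(\kappa)$ and use \eqref{Bl}. We find
\[
\dist(E_j(\kappa),\Spec\widehat\cH_0)\leq\tfrac12e^{-(1-\varsigma)d(q)} .
\]
By continuity and separation, the nearest point is $E_j(0)$. This proves (1).

For (2), remove from the strip the discs of radius $r=e^{-d(q)/2}$ about the points $E_j(0)$. The function $g=-\ln|B_0|$ is harmonic in the remaining domain and vanishes on the two lines. On the circles, $g\geq d(q)/4$ and $\|G\|\leq2/r\leq e^{3g}$. Hence
\[
\ln|G(x,y)|\leq\ln(2/h)+3g(z)-\big(1-4g(z)/d(q)\big)d(x-y)
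\]
holds on the boundary, and so throughout the domain. At the points $z$ in (2) we have $g\leq Chq$ by \eqref{Bl}. Thus $|G(x,y)|\leq e^{Chq-(1-C\gamma/\iota)d(x-y)}$ for all $x,y$. The kernel of $G(U-z)=1-GT$ obeys a bound of the same form. Now \eqref{dd} gives (2).
\end{proof}

Fix $E\in\R$ and a model. If $\dist(E,\Spec\widehat\cH_0)\geq1/(10q)$, put $\Pi=0$. Otherwise let $\Pi$ be the spectral projection of the band nearest to $E$, and expand that band as
\[
E_j(\kappa)-E=\sum_mc_me^{im\kappa}.
\]
In both cases put $G^\perp=(\cH-E)^{-1}(1-\Pi)$.

\begin{cor}\label{Pi}
After an arbitrarily small decrease of $\mu$, the following hold for large $k$.
\begin{itemize}
\item[(1)] $(|\Pi(x,y)|+|G^\perp(x,y)|)(1+|U(y)-E|)\leq e^{-\mu\Omega(x-y)}$ for $|x-y|\geq\iota q$.
\item[(2)] If $\Pi\neq0$, then $|c_m|\leq e^{-\mu\Omega(mq)}$ for $m\neq0$. Moreover there is a site $x_\Pi$ such that $\|\Pi\mathbf 1_x\|\leq e^{-\mu\Omega(\iota q)}$ whenever $\dist(x,x_\Pi+q\Z)\geq\iota q$.
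\end{itemize}
\end{cor}
\begin{proof}
We may assume $\Pi\neq0$. Proposition \ref{Gr}(2) applies on the circle $|z-E|=1/(4q)$, and
\begin{equation}\label{cont}
\Pi=-\oint\frac{G\,dz}{2\pi i},\quad G^\perp=\oint\frac{G}{z-E}\frac{dz}{2\pi i},\quad c_m=-\sum_{0\leq x<q}\oint(z-E)G(x,x+mq)\frac{dz}{2\pi i}.
\end{equation}
This gives (1) and the bound on $c_m$. Each $\widehat\Pi_\kappa$ is a projection of rank one. Choose $y=x_\Pi$ with $\Pi(y,y)\geq1/q$. By (1), $\widehat\Pi_\kappa(y,y)\geq1/(2q)$, and so $\widehat\Pi_\kappa(x,x)\leq2q|\widehat\Pi_\kappa(x,y)|^2$. Apply (1) again and average over $\kappa$.
\end{proof}

\section{Uniform localization}\label{loc}
\subsection{Peaks}
Let $\psi$ be a solution and $\lambda>0$. A site $z$ is a \emph{$\lambda$-peak} if
\[
|\psi(y)|\leq e^{\lambda\Omega(y-z)}|\psi(z)|\quad\text{for all }y\in\Z .
\]
It is then a peak for every larger $\lambda$. Define
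\[
\Psi_\lambda(y)=\max_xe^{-\lambda\Omega(x-y)}|\psi(x)| .
\]
By subadditivity, every site at which this maximum is attained is a $\lambda$-peak.

For a window $I$, the function $f=(\cH_I-E)\psi=(U-V)\psi$ vanishes on $I$. Since $(E-V)\psi=T\psi$, it satisfies $|f(y)|\leq C(1+|U(y)-E|)\Psi_\nu(y)$ for every $\nu<\rho$. Moreover
\begin{equation}\label{id}
\psi=\Pi\psi+G^\perp f,\qquad\sum_mc_m(\Pi\psi)(x+mq)=(\Pi f)(x),
\end{equation}
the second identity holding when $\Pi\neq0$.

\begin{lem}\label{peak}
Let $0<\lambda<\nu<\mu$ and $\varkappa:=(1-10\iota)\nu-\lambda>0$. The following hold for large $k$, uniformly in $\theta$, $E$ and $\psi$.
\begin{itemize}
\item[(1)] If $z$ is a $\nu$-peak with $\dist(z,\Z\setminus I)\geq\iota q$, then $\Pi\neq0$ and $\dist(z,x_\Pi+q\Z)<\iota q$. No two $\nu$-peaks are at a distance in $[2\iota q,(1-3\iota)q]$.
\item[(2)] If $z$ is a $\lambda$-peak with $\dist(z,\Z\setminus I)\geq(\frac12-4\iota)q$, then a whole band of $\cH_I$ lies within $e^{-\varkappa\Omega(q)}$ of $E$.
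\item[(3)] If $z,z'$ are $\lambda$-peaks with $q/8\leq|z-z'|\leq q_{k+1}/8$, then $|z-z'|\delta\leq2q^2e^{-\varkappa\Omega(q)}$.
\end{itemize}
\end{lem}
\begin{proof}
Normalize $\psi(z)=1$.

(1) Corollary \ref{Pi}(1) gives $(G^\perp f)(z)=o(1)$, so $(\Pi\psi)(z)=1+o(1)$. If we had $\dist(z,x_\Pi+q\Z)\geq\iota q$, the same corollary would give
\[
|(\Pi\psi)(z)|\leq qe^{-(\mu-\nu)\Omega(\iota q)}+\sum_{|n|\geq\iota q}e^{-(\mu-\nu)\Omega(n)}=o(1).
\]
Two peaks at a distance at most $(1-3\iota)q$ fit in one window with the required margins. This gives the second assertion.

(2) We have $|(\Pi\psi)(z+mq)|\leq Cqe^{\lambda(1+\iota)\Omega(mq)}$ for $m\neq0$. So the terms with $m\neq0$ in \eqref{id} at $x=z$ sum to $o(e^{-\varkappa\Omega(q)})$. For $y\notin I$, let $z'$ be a $\nu$-peak at which $\Psi_\nu(y)$ is attained. Then
\[
e^{-\nu\Omega(y-z)}\Psi_\nu(y)\leq\exp\big(-\nu\Omega(|y-z|+|y-z'|)+\lambda\Omega(z-z')\big).
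\]
By (1), either $|z-z'|>(1-3\iota)q$, or $|z-z'|<2\iota q$ and then $|y-z|+|y-z'|\geq(1-10\iota)q$. In both cases the right side is at most $e^{-\varkappa\Omega(q)}$. Since $\mu>\nu$, it follows that $(\Pi f)(z)=o(e^{-\varkappa\Omega(q)})$. By \eqref{id} the same holds for $c_0$, and hence for $\sum_m|c_m|$.

(3) By (1), $|z-z'|>(1-3\iota)q$. Put $n=\max(q,|z-z'|)\leq q_{k+1}/4$. Part (2) applies to $z$ in a centred window $I$, and to $z'$ in one of the windows $I\pm n$. Now use Lemma \ref{sep}(2).
\end{proof}

By part (2), the energy of any solution lies, for all large $k$, within $e^{-\varkappa\Omega(q)}$ of one of the $q$ eigenvalues at $\kappa=0$ of the window centred at the origin. Such energies form a null set. Thus \emph{no $H(\theta)$ has absolutely continuous spectrum}, in either case (E) or (S).

\subsection{Proof of Theorem \ref{sub}(1)}
Choose $\nu<\mu$ close to $\rho$, and $\iota$ small, so that $\varkappa>\beta_\Omega$. For large $k$ the conclusion of Lemma \ref{peak}(3) is then impossible. The intervals $[q_k/8,q_{k+1}/8]$ cover a half-line. Hence the $\lambda$-peaks of any solution form a set of diameter at most $K$, with $K$ independent of $\theta$, $E$ and $\psi$.

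For each $x$ there is a $\lambda$-peak $z$ with $|\psi(x)|\leq e^{-\lambda\Omega(x-z)}|\psi(z)|$. So $\psi\in\ell^2$, and the spectrum is pure point by Schnol's theorem. A maximum point $x_\psi$ is itself a $\lambda$-peak. This gives \eqref{unif} with $C=e^{\lambda\Omega(K)}$.\qed

\begin{rem}\label{power}
In \S\S\ref{fin}--\ref{loc}, the condition $\Omega(t)/\ln t\to\infty$ is used a bounded number of times, each time to absorb a fixed power of $q$ or of a distance. For $\Omega(t)=\ln(1+t)$, each use instead costs an absolute constant in the exponent. The proof then gives pure point spectrum at all couplings and phases when $|\phi_j|\leq(1+|j|)^{-r}$, $q_{k+1}=O(q_k^\tau)$ and $r-\tau$ exceeds an absolute constant. At small coupling, $r>\tau$ suffices \cite{CSW26}.
\end{rem}

\section{The arithmetic transition}\label{tran}
The function $\vartheta=\arctan v$ has bounded variation. By the weak type maximal inequality and the Borel--Cantelli lemma, for almost every $\theta$ there is $C$ such that
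\begin{equation}\label{typ}
\|\theta+x\omega\|\geq C^{-1}\jb x^{-2},\qquad|\vartheta(\theta+x\omega+t)-\vartheta(\theta+x\omega)|\leq C\jb x^2|t|\qquad(x\in\Z,\ t\in\R).
\end{equation}
Fix such a $\theta$, a solution $\psi$ with energy $E$, and a site $x_0$ with $\psi(x_0)\neq0$. From now on constants may depend on these. Let $I_0$ be a window centred at $0$, and put $I_l=I_0+lq$. Unbounded potentials are handled by the inequality
\begin{equation}\label{tan}
|s-s'|\leq\jb s\jb{s'}\,|\arctan s-\arctan s'| .
\end{equation}

\subsection{Reduction to resonant scales}
Until \S\ref{typical} we are in case (E), with $\beta<\infty$. Take $\iota=1/200$, $\nu=\mu/2$ and $\lambda=\mu/1000$, and write $\Psi=\Psi_\lambda$. Fix an integer $M>2+2\beta/\mu$. The symbol $\cE$ denotes nonnegative quantities that are $O(e^{-cq})$ for some $c>0$.

The solution $\psi$ has a $\lambda$-peak at some fixed site. Apply Lemma \ref{peak}(1) at the scales $k$ and $k+1$, and Lemma \ref{peak}(3) at the scale $k$. We find that
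\begin{equation}\label{where}
\text{a $\lambda$-peak $z$ with }\tfrac1{50}q\leq|z|\leq\tfrac9{10}q_{k+1}\quad\text{satisfies}\quad\tfrac9{10}q<|z|\leq e^{-\mu q/3}/\delta .
\end{equation}
Call $k$ \emph{resonant} if $\delta\leq e^{-\mu q/4}$. Put $L=e^{-\mu q/5}/\delta$ for resonant $k$, and $L=0$ otherwise. Let $u_l=\psi|_{I_l}$ and $W_k=\|u_0\|^2$. Consider a site $x$ with $|x|\leq q_{k+1}/2$ that lies in no $I_l$ with $|l|\leq L/2$. By \eqref{where} it is at a distance at least $|x|/2$ from all $\lambda$-peaks, so $|\psi(x)|\leq Ce^{-\lambda|x|/4}$. Hence
\begin{equation}\label{mass}
W_{k+1}\leq W_k+\sum_{0<|l|\leq L/2}\|u_l\|^2+\cE .
\end{equation}
For nonresonant $k$ the sum is empty, and $q_{k+1}w_k(E)\leq\cE$ by Proposition \ref{Gr}(1). These scales therefore affect neither the sign of $\Gamma$ nor the convergence of $S$. From now on $k$ is resonant.

\subsection{The effective equation}
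\begin{lem}\label{pert}
Let $\cH,\cH'$ be models with $\Delta:=\|\arctan U-\arctan U'\|_\infty\leq q^{-2}$. If the $j$-th band of $\cH$ lies within $q^{-2}$ of $E$, then
\[
|E_j(\kappa)-E_j'(\kappa)|\leq C\Delta,\qquad\|\Pi-\Pi'\|\leq Cq\Delta,\qquad|c_m-c_m'|\leq e^{-\mu|m|q/2}\Delta\quad(m\neq0).
\]
\end{lem}
\begin{proof}
Interpolate $\arctan U$ linearly. A unit eigenvector with eigenvalue $E_j$ satisfies $\|\jb U\varphi\|\leq C\jb{E_j}$. First order perturbation theory gives $|\dot E_j|\leq C\Delta\jb{E_j}^2$, which proves the first bound. On the circle in \eqref{cont} we have $\|G\jb U\|\leq Cq$. Together with Proposition \ref{Gr}(2), this gives $|G(x,y)|\jb{U(y)}\leq Cqe^{\mu\iota q-\mu|x-y|}$ for all $x,y$. The same holds for $\jb{U'(y)}|G'(y,x)|$. Now insert $G-G'=G(U'-U)G'$ into \eqref{cont} and use \eqref{tan}.
\end{proof}

By Lemma \ref{peak}(2), a band of $\cH_{I_0}$ lies within $e^{-\mu q/3}$ of $E$. Let $c_m$ be its coefficients, and put
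\[
\tau_k=\delta^{-1}\max_{0<|m|\leq M}|c_m| .
\]
For $|l|\leq L$, Lemma \ref{pert} applies to $\cH_{I_0}$ and $\cH_{I_l}$ with $\Delta\leq Cq^2|l|\delta$. Let $c_m^{(l)}$ be the coefficients for $\cH_{I_l}$, and put $d_l=c_0^{(l)}$. Passing from $I_l$ to $I_{l'}$ moves all phases by $(l'-l)(q\omega-p)$, and by \eqref{typ} none of them crosses an integer. Hence \eqref{HC} and Lemma \ref{pert} give
\begin{equation}\label{field}
|d_l-d_{l'}|\geq|l-l'|\delta,\qquad|d_l-d_0|\leq CX|l|\delta .
\end{equation}
Here $X=q^2$ in general, and $X=1$ if $\vartheta$ is Lipschitz on $(0,1)$.

\begin{lem}\label{eff}
For $|l|\leq L$ and $x\in I_l$,
\begin{equation}\label{stark}
\Big|d_l\psi(x)+\sum_{0<|m|\leq M}c_m\psi(x+mq)\Big|\leq e^{-3\lambda q}\jb l\,\delta\,\Psi(x).
\end{equation}
\end{lem}
\begin{proof}
Use \eqref{id} for the window $I_l$. It gives
\begin{equation}\label{id2}
\sum_mc_m^{(l)}\psi(x+mq)=(\Pi f)(x)+\sum_mc^{(l)}_m(G^\perp f)(x+mq).
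\end{equation}
By \eqref{typ}, \eqref{tan} and $\jb V|\psi|\leq C\Psi$,
\begin{equation}\label{fb}
|f(y)|\leq Cq^2\jb{y-x}\jb{U(y)}e^{\lambda|y-x|}Z,\qquad Z:=\jb l\,\delta\,\Psi(x).
\end{equation}
Note that $\mu\iota=5\lambda$. By Corollary \ref{Pi}(1), the sites with $|y-x|\geq\iota q$ contribute at most $e^{-4\lambda q}Z$ to $(\Pi f)(x)$. The other sites contribute only if $x$ is within $\iota q$ of an end of $I_l$. For the window $I_0$, the site $x_\Pi$ is within $\iota q+O(1)$ of $q\Z$, by Lemma \ref{peak}(1). So for such $x$, Corollary \ref{Pi}(2) and Lemma \ref{pert} give $\|\Pi\mathbf 1_x\|\leq2e^{-5\lambda q}$ for the window $I_l$. Since $\|\Pi\jb U\|\leq C$, these sites also contribute at most $e^{-4\lambda q}Z$.

Next, $\|G^\perp\jb U\|\leq Cq$ and Corollary \ref{Pi}(1) give $|(G^\perp f)(x+mq)|\leq e^{2\lambda(|m|+1)q}Z$. We have $|d_l|\leq Cq^2e^{-\mu q/5}$, and $|c_m^{(l)}|\leq e^{-\mu|m|q}$ for $m\neq0$. So the last sum in \eqref{id2} is at most $e^{-4\lambda q}Z$. On the left, Lemma \ref{pert} allows us to replace $c_m^{(l)}$ by $c_m$ for $m\neq0$ with the same error. By the choice of $M$, the terms with $|m|>M$ obey this bound too.
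\end{proof}

Taking $x=x_0$ in \eqref{stark} shows that
\begin{equation}\label{d0}
|d_0|\leq Cq(\tau_k+1)\delta .
\end{equation}
The next lemma removes the dependence of $\tau_k$ on the phase.

\begin{lem}\label{cmp}
$C^{-1}\tau_k-\cE\leq q_{k+1}w_k(E)\leq C\tau_k+\cE$.
\end{lem}
\begin{proof}
Let $D$ be the largest distance from $E$ to a point of the band of $\cH_{I_0}$. Then $D\leq e^{-\mu q/3}$, and $D\leq Cq(\tau_k+1)\delta$ by \eqref{d0}. By Lemma \ref{pert}, $H^{(k)}(\theta)$ has a band within $D+Cq^2\delta$ of $E$. So any band $B$ of an operator $H^{(k)}(\theta')$ that is admitted in the definition of $w_k(E)$ has $\dist(E,B)\leq D+Cq^2\delta$.

Lemma \ref{sep}(2) now gives $\dist(\theta'-\theta,q^{-1}\Z)\leq2D+Cq^2\delta$. Changing $\theta'$ by a multiple of $1/q$ only translates the operator. Hence Lemma \ref{pert} applies with $\Delta\leq Cq^4(D+\delta)$. The coefficients $c_m'$ of $B$ therefore satisfy $\sum_{m\neq0}|c'_m-c_m|\leq\cE(\tau_k+1)\delta$. It remains to note that $\max_{m\neq0}|c_m'|\leq|B|\leq2\sum_{m\neq0}|c'_m|$ and $\sum_{|m|>M}|c_m|\leq\cE\delta$.
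\end{proof}

\subsection{Proof of Theorem \ref{main}}
Absolutely continuous spectrum was excluded in \S\ref{loc}.

\medskip\noindent\textbf{Pure point spectrum.}
For all integers $x,m$ and $n\geq1$,
\[
\int_\T\sum_k\int_{\{S\leq n\}}(q_{k+1}w_k)^2\,d\mathfrak m_{x+mq_k}\,d\theta=\int_{\{S\leq n\}}S\,dN\leq n .
\]
So for almost every $\theta$, and $\mathfrak m$-almost every $E$ with $S(E)<\infty$, the solution in \eqref{schnol} satisfies
\begin{equation}\label{mt}
q_{k+1}w_k(E)\,\psi(x+mq_k)\to0\quad\text{for all }x,m\in\Z .
\end{equation}
We show that such a solution belongs to $\ell^2$. By Lemma \ref{cmp}, $\sum\tau_k^2<\infty$.

Let $l_0$ minimize $|d_l|$ over $|l|\leq L$. By \eqref{field}, $|d_l|\geq|l-l_0|\delta/2$, and then $|l_0|\leq Cq$ by \eqref{d0}. Dividing \eqref{stark} by $d_l$ gives
\begin{equation}\label{it}
|\psi(x)|\leq2\tau_k\sum_{0<|m|\leq M}|\psi(x+mq)|+e^{-2\lambda q}\Psi(x)\qquad(x\in I_l,\ l\neq l_0,\ |l|\leq L).
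\end{equation}
By \eqref{mt} and Lemma \ref{cmp}, this inequality fails at $x=x_0$ for large $k$. Hence $l_0=0$.

Put $A_l=\max_{l'}2^{-|l-l'|}\|u_{l'}\|$. Then $\Psi\leq2A_l$ on $I_l$, and \eqref{it} gives
\[
\|u_l\|\leq(C\tau_k+\cE)A_l<A_l\qquad(0<|l|\leq L).
\]
The maximum defining $A_l$ is attained at an index $l'$ with $\|u_{l'}\|=A_{l'}$. So $l'=0$ or $|l'|>L$. For $|l|\leq L/2$, the linear growth bound on $\psi$ yields $A_l\leq2^{-|l|}\|u_0\|+2^{-L/4}$. Now \eqref{mass} becomes
\[
W_{k+1}\leq(1+C\tau_k^2+\cE)W_k+\cE .
\]
Thus $W_k$ is bounded and $E$ is an eigenvalue. This proves (1).

If $\Gamma(E)<0$, then \eqref{mt} holds for every solution, and $\tau_k\leq e^{-\gamma q}$ for some $\gamma>0$. Take $0<\lambda'<\min(\lambda,\gamma/M)$. By \eqref{it}, no $\lambda'$-peak lies in a window $I_l$ with $0<|l|\leq L$. By \eqref{where}, there are then only finitely many $\lambda'$-peaks. So $\psi$ decays exponentially.

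\medskip\noindent\textbf{Absence of eigenvalues.}
Let $\psi\in\ell^2$, and put $s_k=\max_{0<|m|\leq2M}|\psi(x_0+mq)|$. Then $\sum s_k^2<\infty$. At $x=x_0$, \eqref{stark} gives $|d_0|\leq(C\tau_ks_k+\cE)\delta$. At $x=x_0+lq$ with $0<|l|\leq M$, it gives
\[
|c_{-l}|\,|\psi(x_0)|\leq(|d_l|+C\tau_k\delta)s_k+\cE\delta .
\]
Maximize over $l$ and use \eqref{field}. Since $s_k\to0$, we obtain $\tau_k\leq CXs_k+\cE$. By Lemma \ref{cmp},
\[
q_{k+1}w_k(E)\leq CXs_k+\cE .
\]
With $X=q^2$ this shows that $\Gamma(E)\leq0$, and that $\Gamma(E)<0$ if $\psi$ decays exponentially. With $X=1$ it shows that $S(E)<\infty$. This proves (2) and (3).\qed

\subsection{Proof of Theorem \ref{sub}(2)}\label{typical}
Choose $\rho<\beta'<\beta''<\beta_\Omega$, and restrict to the infinitely many $k$ with $\delta\leq e^{-\beta''q^a}$. Let $\theta$ satisfy \eqref{typ}, a condition that does not involve $\phi$.

Suppose that $\psi$ is a unit eigenvector, with $|\psi|$ maximal at $x_0$. We use the window $I_0$. Since $x_0$ is a peak, $\Pi\neq0$. By Corollary \ref{Pi}, we can fix $M$ so that $\sum_{|m|>M}|c_m|\leq e^{-\beta''q^a}$. As in \eqref{fb}, $|f(y)|\leq Cq^2\delta\jb y\jb{U(y)}$. So $\Pi f$ and $\psi-\Pi\psi=G^\perp f$ are $O(q^C\delta)$ on $[-3Mq,3Mq]$.

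Let $l$ maximize $|c_l|$ over $|l|\leq M$, and apply \eqref{id} at $x_0-lq$. Since $\psi(x_0+mq)\to0$ for $m\neq0$, we obtain, for all large $k$ under consideration,
\[
|c_1|\leq|c_l|\leq e^{-\beta'q^a},\qquad\Pi(x_0,x_0)\geq|(\Pi\psi)(x_0)|^2\geq\tfrac12|\psi(x_0)|^2 .
\]

The coefficient $\phi_q$ enters $\widehat\cH_\kappa$ only through the scalar $2\varepsilon\Re(\overline{\phi_q}e^{i\kappa})$. So it does not affect the band projections, and it adds $\varepsilon\overline{\phi_q}$ to the coefficient $c_1$ of every band. At most $n$ bands have $\Pi(x_0,x_0)\geq1/n$. The probability that one of them has $|c_1|\leq e^{-\beta'q^a}$ is at most $n\varepsilon^{-2}e^{-2(\beta'-\rho)q^a}$, which tends to $0$. Taking the union over $n$ and $x_0$, we see that $H(\theta)$ almost surely has no eigenvalue. It has no absolutely continuous spectrum by \S\ref{loc}. Fubini's theorem completes the proof.\qed

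\section{H\"older monotone potentials}\label{hol}
In this section $\alpha>1$. Both examples end with Gordon's argument \cite{Gor76}.

\subsection{Proof of Theorem \ref{opt}(1)}
Take
\[
\phi_j=i\operatorname{sgn}(j)e^{-\rho|j|},\qquad v(\theta)=2^\alpha\sum_{m\geq1}2^{-\alpha m}\lfloor2^m\theta\rfloor\quad(0\leq\theta<1).
\]
If $2^{-m}\leq\theta_2-\theta_1<2^{1-m}$, the $m$-th term alone gives \eqref{HC}. On a half-open dyadic interval of length $2^{-n}$, the function $v$ oscillates by at most $C2^{-\alpha n}$. Restrict to a subsequence on which $q^{-1}\ln q_{k+1}\to\beta$, and take $2^{-n}\asymp q^2\delta$. Outside a set of phases of measure $O(1/q)$,
\begin{equation}\label{rep}
\max_{|x|\leq q}|V(x+q)-V(x)|\leq C(q^2\delta)^\alpha=o(q^{-1}e^{-\rho q}).
\end{equation}
For almost every $\theta$ this holds for all large $k$ in the subsequence.

Let $\psi\in\ell^2$ solve $H\psi=E\psi$. Put
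\[
P(x)=\sum_{y<x}e^{-\rho|x-y|}\psi(y),\qquad Q(x)=\sum_{y>x}e^{-\rho|x-y|}\psi(y),\qquad\Phi=(P,\,Q+\psi).
\]
The equation reads $P-Q=i(V-E)\psi/\varepsilon$. The vectors $(P+\psi,Q)$ and $\Phi$ have the same coordinate sum. Their coordinate differences are related by the unimodular factor $\frac{V-E-i\varepsilon}{V-E+i\varepsilon}$. Therefore
\[
\Phi(x+1)=\operatorname{diag}(e^{-\rho},e^\rho)\,\mathcal U(V(x))\,\Phi(x),
\]
where $\mathcal U(\cdot)$ is unitary and Lipschitz. The one-step matrices and their inverses have norm $e^\rho$, and their determinants have modulus $1$.

Let $A$ be the transfer matrix over $[0,q)$. Since $\Phi$ tends to zero at infinity, \eqref{rep} and telescoping show that $A\Phi(0)$, $A^2\Phi(0)$ and $A^{-1}\Phi(0)$ all tend to zero. By the Cayley--Hamilton theorem, one of them has norm at least $\|\Phi(0)\|/2$. So $\Phi=0$, and hence $\psi=0$.\qed

\subsection{Proof of Theorem \ref{opt}(2)}
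Choose $\omega$ with $q_0=1$, $q_1=2$ and $q_k^{12}\leq q_{k+1}\leq3q_k^{12}$. It is Diophantine. For $0\leq\theta<1$ put
\[
v(\theta)=4^\alpha\sum_{k\geq0}\frac{q_k^{1-\alpha}}{q_{k+1}}\,\#\big\{0<j<q_{k+1}:\ \{-j\omega\}\leq\theta\big\}.
\]
An interval of length $s\in[4/q_{k+1},4/q_k)$ contains at least $sq_{k+1}/4$ of the points counted in the $k$-th term. This gives \eqref{HC}. The points $\{-j\omega\}$, $0\leq j<q$, cut $\T$ into half-open arcs, each labelled by the index $j$ of its left end. On each arc the terms of index below $k$ are constant, so $v$ oscillates there by at most $\sigma:=Cq^{-\alpha}$.

Take $\phi_{\pm1}=e^{-\rho}$ and no other hopping. Up to a scalar, $H$ is the Schr\"odinger operator with potential $gV$, where $g=e^\rho/\varepsilon\leq1$. Let $N$ be its integrated density of states. Put
\[
\gamma=\tfrac15\min(\alpha-1,1),\quad K_k=q_k^\gamma,\quad\mathcal G=\{|E|\leq1:\ \|q_kN(E)\|\geq K_k^{-1/3}\text{ for all }k\geq k_0\}.
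\]
We take $k_0$ large and then $g$ small. Since $N$ is continuous, the $k$-th condition removes $dN$-measure at most $2K_k^{-1/3}$. Hence $dN(\mathcal G)>0$.

We claim that for $E\in\mathcal G$ and $k\geq k_0$, all transfer matrices over at most $q_k$ sites have norm at most $K=K_k$. For $k=k_0$ this follows by comparison with $g=0$. Assume it for $k$, and note that $K^4q\sigma\to0$.

\medskip\noindent\textbf{Step 1: nearly periodic stretches.}
Rotation by $\omega$ lowers the label of the arc containing $t$ by $1$ modulo $q$, unless $\|t\|\leq\delta$. Cut $\Z$ after each site whose phase is exceptional in this sense. There are at most three cuts among $q_{k+1}$ consecutive sites. In each resulting stretch, the phases along a residue class modulo $q$ move monotonically within one arc. By telescoping, the transfer matrices $A_i$ of the successive blocks of length $q$ in a stretch satisfy
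\begin{equation}\label{var}
\sum_i\|A_{i+1}-A_i\|\leq K^2q\sigma .
\end{equation}

\medskip\noindent\textbf{Step 2: ellipticity.}
Let $N_i$ be the integrated density of states of the periodic repetition of the $i$-th block. Every stretch is within $\sigma$ of a translate of this periodic potential. Decoupling at the cuts gives
\[
N_i(E-\sigma)-Cq/q_{k+1}\leq N(E)\leq N_i(E+\sigma)+Cq/q_{k+1}.
\]
So there is $E'$ with $|E'-E|\leq\sigma$ and $\|qN_i(E')\|\geq K^{-1/3}/2$. By Floquet theory,
\[
|\tr A_i(E')|=2|\cos\pi qN_i(E')|\leq2-K^{-2/3}.
\]
Also $\|A_i(E')-A_i(E)\|\leq K((1+K\sigma)^q-1)\leq K^{-2}$. Hence $|\tr A_i(E)|\leq2-1/K$.

\medskip\noindent\textbf{Step 3: the next scale.}
The quadratic form $Q_i(u)=\det(u,A_iu)$ is preserved by $A_i$ and has determinant $1-(\tr A_i)^2/4\geq1/(2K)$. Thus
\[
\|u\|^2/(2K^2)\leq|Q_i(u)|\leq K\|u\|^2,\qquad|Q_{i+1}|\leq(1+2K^2\|A_{i+1}-A_i\|)\,|Q_i| .
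\]
By \eqref{var}, a product of successive matrices $A_i$ has norm at most $2K^{3/2}$. Allowing for an incomplete block, the transfer matrix over any part of a stretch has norm at most $K^3$. An interval of length $q_{k+1}$ meets at most four stretches, and $K^{12}\leq K_{k+1}$. This proves the claim.

For almost every $\theta$ and all large $k$, there is no cut in $[0,2q)$. For $E\in\mathcal G$, the transfer matrices over $[0,q)$ and $[q,2q)$ then differ by $o(1)$ and have trace in $[-2,2]$. By the Cayley--Hamilton theorem, no nonzero solution tends to zero at $+\infty$. So $\mathcal G$ contains no eigenvalue. Since $dN(\mathcal G)>0$, ergodicity shows that the spectral projection of $\mathcal G$ is nonzero for almost every $\theta$.\qed

\end{document}
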